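\documentclass{article}

\usepackage{amsmath, amssymb, latexsym}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Homomorphisms of Full Groups in Cantor Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe the homomorphisms from the full group of an arbitrary minimal Cantor system to the full group of a Cantor system with a fully supported invariant measure. All of them are spatial. The target splits into strata, and each stratum is, up to permutations of coordinates, the direct product of a configuration space of the source with a zero-dimensional space. This extends the topological version of Dye's theorem from isomorphisms to homomorphisms. It also solves the embedding problem: one full group embeds into the other if and only if a clopen part of the target contains the product of the source with a trivial system. For minimal homeomorphisms we express this condition through invariant measures.
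\end{abstract}

\section{Introduction}

A {\it Cantor system} is a pair $(X,G)$, where $X$ is a Cantor set and $G$ is a countable group of homeomorphisms of $X$. We write $x\sim x'$ when $x$ and $x'$ lie in one orbit. The system is {\it minimal} if all orbits are dense. Its {\it full group} $[G]$ consists of the homeomorphisms $\gamma$ of $X$ with $\gamma x\sim x$ for every $x$. Two systems are {\it orbit equivalent} if some homeomorphism carries the orbits of one onto the orbits of the other.

Dye \cite{Dye} proved that an isomorphism between the full groups of ergodic measure-preserving actions is induced by an orbit equivalence. Giordano, Putnam and Skau \cite{GPS99} obtained the same statement for minimal homeomorphisms. Medynets \cite{Med} extended it to nearly all Cantor systems, a result that also follows from Rubin's reconstruction theorems. The proofs recognize supports algebraically in both groups, so they do not apply to a homomorphism that is not onto. In particular, they do not tell when one full group is a subgroup of another.

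There is an evident supply of homomorphisms $[G]\to[H]$. Suppose that a clopen part of $(Y,H)$ has the form $X^k\times Z$, and that replacing the first $k$ coordinates by equivalent points does not change the $H$-orbit. Then $[G]$ acts diagonally on $X^k$ and trivially on $Z$.

Our main result (Theorem \ref{main}) says that this is essentially the only construction. Let $(X,G)$ be any minimal Cantor system, and let $(Y,H)$ have an invariant probability measure of full support. For every homomorphism $[G]\to[H]$, the space $Y$ is the disjoint union of invariant sets
$$Y_k\cong (X^{(k)}\times Z_k)/S_k,\qquad k=0,1,2,\ldots,$$
where $X^{(k)}$ is the space of $k$-tuples of distinct points. The group $[G]$ acts diagonally on $X^{(k)}$, and its smallest non-trivial normal subgroup acts trivially on $Z_k$. No continuity of the homomorphism is assumed.

It follows that $[G]$ embeds into $[H]$ if and only if some clopen subset of $Y$ has the form $X\times Z$, with every set $Orb_G(x)\times\{z\}$ inside an $H$-orbit (Theorem \ref{embed}). If $G=\mathbb Z^d$ and $H$ is amenable and acts minimally, this depends only on the invariant measures (Theorem \ref{measures}). For uniquely ergodic minimal homeomorphisms $T$ and $S$ the answer is arithmetic. Let $E(T)\subset\mathbb R$ be the group generated by the measures of clopen sets. Then $[T]$ embeds into $[S]$ if and only if
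$$E(S)=E(T)\cdot N\quad\mbox{for a subgroup $N\subset\mathbb R$ that meets }(0,1].$$

Three earlier results are close to ours. Matte Bon \cite{MB} proved a dichotomy for actions of alternating full groups of minimal pseudogroups. Either the germs at some point of the support form a faithful copy of the group, or the support maps equivariantly to the space of subsets of $X$ with at most $r$ points. His theorem applies to the groups considered here, but its first alternative does occur (Remark \ref{examples}), and the second does not give a product. Carderi, Giraud and Le Ma\^itre \cite{CGL} showed that non-free measure-preserving boolean actions of ergodic full groups are built from extensions of symmetric powers. Chen and Mann \cite{CM} described actions of homeomorphism groups of manifolds in terms of configuration spaces. The appearance of finite configurations is thus expected. The new features are that no alternative has to be excluded and that the strata are {\it direct products}. For topological full groups, and in ergodic theory, a factor map is enough to produce an embedding. For the full groups of Cantor systems it is not (Remark \ref{arith}).

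We do not decide here which minimal systems are orbit equivalent to $\mathbb Z$-actions, and we do not compute the quotient of $[G]$ by its smallest normal subgroup. The embedding results do not depend on this quotient.

\section{Spatial Realization of Homomorphisms}

In this section $(X,G)$ is a minimal Cantor system and $\Gamma=[G]$. We first attach a finite subset of $X$ to every subgroup of countable index, by the diagonal argument of Dixon, Neumann and Thomas \cite{DNT}. The invariant measure on the target then gives a form of automatic continuity, which lets us move these finite sets freely in $X$. A theorem on Boolean functions extends the description from almost all points of the target to all points.

\begin{definition}
A {\it transfer} is a homeomorphism $\varphi$ between clopen sets such that $\varphi x\sim x$ for all $x$ in its domain. A {\it tower} is a family of disjoint non-empty clopen sets $c_1,\ldots,c_n$, called its {\it levels}, with transfers $\varphi_i:c_1\to c_i$, where $\varphi_1=id$. A tower defines an embedding of $S_n$ into $\Gamma$: a permutation $\pi$ acts as $\varphi_{\pi(i)}\varphi_i^{-1}$ on $c_i$ and trivially off the tower. The image of $(1\,2\,3)$ is called a {\it $3$-cycle}. For a clopen set $U$, let $\Lambda_U$ be the group generated by the $3$-cycles supported in $U$. Put $\Lambda=\Lambda_X$.
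\end{definition}

Clearly $\gamma\Lambda_U\gamma^{-1}=\Lambda_{\gamma U}$ for $\gamma\in\Gamma$. Every orbit meets every non-empty open set in infinitely many points. Given distinct points $p_1,\ldots,p_n$ of one orbit, there is a tower {\it through} them, i.e.\ with $\varphi_i(p_1)=p_i$, whose levels are as small as we like. A clopen partition of $c_1$ splits a $3$-cycle into a product of commuting $3$-cycles. Finally, let $U_n$ be disjoint clopen sets converging to a point, and let $\gamma_n\in\Gamma$ be supported in $U_n$. Then the infinite product $\prod\gamma_n$ belongs to $\Gamma$. This last property fails for topological full groups.

\begin{proposition}\label{basic}
Let $U$ and $U'$ be non-empty clopen sets.

(1) The group $\Lambda_U$ is simple and uncountable. Every non-trivial normal subgroup of $\Gamma$ contains $\Lambda$.

(2) If $U\cap U'\ne\emptyset$, then $\Lambda_U$ and $\Lambda_{U'}$ generate $\Lambda_{U\cup U'}$.

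(3) If $x$ and $x'$ are $k$-tuples of distinct points of $U$ with $x_i\sim x_i'$ for all $i$, then $\lambda x=x'$ for some $\lambda\in\Lambda_U$.

(4) If $h\in\Gamma$ fixes $p\in U$, then some element of $\Lambda_U$ agrees with $h$ near $p$.
\end{proposition}
{\it Proof.} (1) Nekrashevych \cite[Theorem 4.1]{Nek} proved that the group generated by the $3$-cycles of a minimal groupoid of germs on a Cantor set is simple and lies in every non-trivial normal subgroup of the topological full group. We apply this to the germs of the transfers inside $U$. Their topological full group is the group of all elements of $\Gamma$ supported in $U$. Infinite products show that every non-empty clopen set supports uncountably many elements of $\Gamma$. Composing one transfer of a tower with these gives uncountably many $3$-cycles.

(2) By splitting and compactness, it is enough to consider a $3$-cycle each of whose levels lies in $U$ or in $U'$, and whose tower extends by two levels $c_4,c_5\subset U\cap U'$. The cycles $(i\,4\,5)$, $i=1,2,3$, lie in $\Lambda_U$ or $\Lambda_{U'}$ and generate the alternating group of degree five.

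(3) In each orbit that meets $x$, take the points of $x$ and $x'$ and two further points of $U$. Choose disjoint towers in $U$ through these finite sets and use even permutations.

(4) Take a small clopen neighborhood $c$ of $p$ and a tower $c,d,d'$ in $U$ with $hc\subset U\setminus(d\cup d')$. Apply first the $3$-cycle of this tower, and then the $3$-cycle of the tower $d,hc,d'$ that acts on $d$ as $h\varphi_2^{-1}$. The product equals $h$ on $c$. \hfill$\square$

\begin{definition}
Let $K$ be a subgroup of $\Gamma$. A clopen set $U$ is {\it $K$-inert} if $\Lambda_U\subset K$. Let $F(K)$ be the set of points that have no $K$-inert neighborhood. A {\it split pair} is a pair of disjoint non-empty $K$-inert sets whose union is not $K$-inert.
\end{definition}

\begin{proposition}\label{finite}
(1) No $K$-inert set meets both members of a split pair. A clopen set that misses $F(K)$ and is not $K$-inert contains a split pair.

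(2) If $K$ has countable index in $\Gamma$, then $F(K)$ is finite.
\end{proposition}
{\it Proof.} (1) The first statement follows from Proposition \ref{basic}(2). For the second, partition the set into inert pieces and add them one at a time until the union ceases to be inert.

(2) Otherwise there are disjoint clopen sets $U_n$ that converge to a point and all meet $F(K)$. The product $\Pi=\prod\Lambda_{U_n}$ is a subgroup of $\Gamma$. Suppose that for each $n$ some $g_n\in\Lambda_{U_n}$ is not the $n$-th coordinate of an element of $K\cap\Pi$. Then the elements $\prod_{n\in I}g_n$, $I\subset\mathbb N$, lie in distinct cosets of $K$, which is impossible. So $K\cap\Pi$ projects onto some $\Lambda_{U_n}$. Hence $K\cap\Lambda_{U_n}$ is normal in $\Lambda_{U_n}$, and it has countable index. By Proposition \ref{basic}(1), the set $U_n$ is inert, a contradiction. \hfill$\square$

\begin{theorem}\label{main}
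Let $(X,G)$ be a minimal Cantor system. Suppose that $\Gamma=[G]$ acts by homeomorphisms on a compact metrizable zero-dimensional space $Y$, that the orbits of this action are countable, and that it preserves a Borel probability measure $\nu$ of full support.

Then $Y$ is the disjoint union of invariant sets $Y_0,Y_1,\ldots$, and each union $Y_0\cup\dots\cup Y_k$ is closed. For every $k$ there are a locally compact zero-dimensional space $Z_k$, commuting actions of $S_k$ and $\Gamma/\Lambda$ on $Z_k$, and a homeomorphism
$$Y_k\cong (X^{(k)}\times Z_k)/S_k$$
under which $\gamma\in\Gamma$ acts by
$$[x_1,\ldots,x_k,z]\mapsto[\gamma x_1,\ldots,\gamma x_k,\beta_k(\gamma)z].$$
Here $\beta_k$ denotes the action of $\Gamma/\Lambda$, so $\beta_k(\gamma)=id$ for $\gamma\in\Lambda$.

In particular, this describes every homomorphism $[G]\to[H]$, where $(Y,H)$ is a Cantor system with an invariant probability measure of full support.
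\end{theorem}
{\it Proof.} The last statement follows from the others, since $[H]$ has countable orbits and preserves every $H$-invariant measure.

Say that a clopen set $U\subset X$ is {\it inert for} $y\in Y$ if $\Lambda_U$ fixes $y$. Let $I(U)$ be the set of such points $y$. It is closed, and $\gamma I(U)=I(\gamma U)$. Let $\Phi(y)$ be the set of points of $X$ that have no neighborhood inert for $y$. It is finite by Proposition \ref{finite}. Call $y$ {\it regular} if every clopen set that misses $\Phi(y)$ is inert for $y$.

\begin{lemma}\label{ae}
Almost every point of $Y$ is regular. If clopen sets $W_n$ decrease to a finite set, then $\nu(I(W_n))\to1$.
\end{lemma}
{\it Proof.} By Proposition \ref{finite}(1), a point that is not regular lies in one of the countably many sets
$$D=(I(a)\cap I(b))\setminus I(a\cup b),$$
where $a$ and $b$ are disjoint non-empty clopen sets. Take a tower $c_1,\ldots,c_{2n}$ whose first $n$ levels lie in $a$ and whose last $n$ levels lie in $b$. For $y\in D$, the set $c_i\cup c_j$ is inert exactly when $i$ and $j$ lie in the same half of $\{1,\ldots,2n\}$. Therefore the translates of $D$ under $S_{2n}$ include $\frac12\binom{2n}{n}$ disjoint sets. Since $n$ is arbitrary, $\nu(D)=0$.

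The measure of the Borel set $\{y:p\in\Phi(y)\}$ does not change when $p$ runs over an orbit. No point lies in infinitely many of these sets, so they are null. A regular point outside $\bigcup I(W_n)$ has $\Phi(y)\cap\bigcap W_n\ne\emptyset$. This gives the second statement. \hfill$\square$

\medskip
Let $V\subset Y$ be clopen. Say that a clopen partition $P$ of $X$ is {\it fine for} $V$ if $\Lambda_a$ preserves $V$ for every atom $a\in P$. Refinements of such a partition are again fine for $V$.

\begin{lemma}\label{fine}
Every clopen set $V\subset Y$ has a fine partition.
\end{lemma}
{\it Proof.} The stabilizer $K$ of $V$ has countable index, because $Y$ has countably many clopen sets. By compactness, it is enough to show that every $p\in X$ has a $K$-inert neighborhood.

We first find a clopen set $U\ni p$ such that every clopen subset of $U\setminus\{p\}$ is $K$-inert. If there is none, then there are disjoint clopen sets $W_n$ that converge to $p$, miss the finite set $F(K)$, and are not $K$-inert. Each $W_n$ contains a split pair $a_n,b_n$. Let $\tau_n$ be the involution of a tower with two levels, one a proper subset of $a_n$ and the other a subset of $b_n$. The products $\tau_I=\prod_{n\in I}\tau_n$ form an uncountable subgroup of $\Gamma$. For $n\in I$, the set $\tau_Ia_n$ meets both $a_n$ and $b_n$, so it is not $K$-inert. Hence $\tau_I\notin K$ for $I\ne\emptyset$. This contradicts the countability of the index.

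Now let $\lambda$ be a $3$-cycle supported in $U$. If it fixes $p$, then $\lambda\in K$. Otherwise split it as $\lambda=\sigma_n\lambda_n$, where $\sigma_n$ is its restriction to a subtower $W_n$, the sets $W_n$ decrease to $\{p,\lambda p,\lambda^2p\}$, and $\lambda_n$ is supported in $U\setminus W_n$. Then $\lambda_n\in K$, so $\lambda V=\sigma_nV$. Since $\sigma_n$ fixes $I(W_n)$ pointwise,
$$\nu(\lambda V\,\triangle\, V)\le 1-\nu(I(W_n))\to0 .$$
The set $\lambda V\triangle V$ is clopen and $\nu$ has full support. Thus $\lambda V=V$, and $U$ is $K$-inert. \hfill$\square$

\medskip
For a tuple $x$ of points of $X$, let $Y(x)$ be the set of $y\in Y$ for which every clopen set missing $x$ is inert. Note that $\gamma Y(x)=Y(\gamma x)$.

\begin{lemma}\label{fix}
Let $x\in X^{(k)}$ and $y\in Y(x)$. If $\lambda\in\Lambda$ fixes $x$, then $\lambda y=y$.
\end{lemma}
{\it Proof.} (1) Let $\lambda$ and $\lambda'$ be $3$-cycles that both act as $p_1\mapsto p_2\mapsto p_3\mapsto p_1$ on three distinct points. Assume that their supports contain no other points of $x$. We show that $\lambda y=\lambda'y$. Observe that the effect of such a $3$-cycle on $y$ does not change if we shrink its tower around the points $p_i$. Indeed, the part removed is supported in a clopen set that misses $x$.

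Let $V\subset Y$ be clopen. Choose a partition that is fine for $V$ and for $\lambda^{-1}V$ and separates the points of $x$ and the points $p_i$. Let $a_i$ be the atom containing $p_i$. By Proposition \ref{basic}(4), there is $\delta\in\Lambda_{a_2}\Lambda_{a_3}$ that agrees with $\lambda'\lambda^{-1}$ near $p_2$ and with $(\lambda')^{2}\lambda^{-2}$ near $p_3$. It fixes $x$, and the $3$-cycle $\delta\lambda\delta^{-1}$ agrees with $\lambda'$ near $p_1,p_2,p_3$. By the observation, $\lambda'y=\delta\lambda\delta^{-1}y$. Since $\delta$ preserves $V$ and $\lambda^{-1}V$, we get that $\lambda'y\in V$ if and only if $\lambda y\in V$. As $V$ is arbitrary, $\lambda'y=\lambda y$.

(2) Now write the element $\lambda$ of the lemma as a product $\lambda_m\cdots\lambda_1$ of $3$-cycles, and put $x^j=\lambda_j\cdots\lambda_1x$. After splitting the factors, we may assume that the points of $x^{j-1}$ in the support of $\lambda_j$ lie in a single three-point orbit $O_j$ of $\lambda_j$. Let $\Omega$ be the union of $x$ and the sets $O_j$. Choose disjoint towers through the $\sim$-classes of $\Omega$. They define a homomorphism $s$ from the product of the alternating groups of these classes to $\Lambda$.

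Let $\pi_j$ be the permutation of $\Omega$ that agrees with $\lambda_j$ on $O_j$ and is trivial elsewhere. By (1), the elements $\lambda_j$ and $s(\pi_j)$ agree on $Y(x^{j-1})$. So $\lambda y=s(\pi)y$, where $\pi=\pi_m\cdots\pi_1$ fixes $x$ and is even on each class. Such a permutation is a product of $3$-cycles of the classes that avoid $x$. Their images under $s$ fix $y$. \hfill$\square$

\medskip
Let $\mathcal E_k$ be the set of continuous maps $f:X^k\to Y$ such that $f(\lambda\xi)=\lambda f(\xi)$ for all $\lambda\in\Lambda$ and $\xi\in X^k$. We give it the topology of uniform convergence. Equivariance implies that $f(\xi)\in Y(\xi)$.

\begin{lemma}\label{maps}
(1) For $x\in X^{(k)}$, the evaluation $f\mapsto f(x)$ is a bijection from $\mathcal E_k$ onto $Y(x)$.

(2) If $P$ is fine for $V$ and $f\in\mathcal E_k$, then $1_V(f(\xi))$ depends only on the atoms of $P$ that contain $\xi_1,\ldots,\xi_k$.

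(3) The space $\mathcal E_k$ is compact and zero-dimensional.
\end{lemma}
{\it Proof.} By Proposition \ref{basic}(3), the orbit $\Lambda x$ is dense in $X^k$. So the evaluation is injective. Let $y\in Y(x)$. By Lemma \ref{fix}, the map $\lambda x\mapsto\lambda y$ is well defined. Suppose that $\lambda x_i$ and $\lambda'x_i$ lie in the same atom of $P$ for each $i$. Then $\lambda'x=\delta\lambda x$ for some $\delta\in\prod_{a\in P}\Lambda_a$, again by Proposition \ref{basic}(3). Hence $\lambda'y=\delta\lambda y$, and $1_V(\lambda'y)=1_V(\lambda y)$.

Together with Lemma \ref{fine}, this shows that the map is uniformly continuous. It therefore extends to an element of $\mathcal E_k$ satisfying (2). Every element of $\mathcal E_k$ arises in this way, which proves (1) and (2). By (2), the closed family $\mathcal E_k$ is equicontinuous, hence compact, and the evaluation embeds it into $Y$. \hfill$\square$

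\medskip
Given a function of several variables and a point of its domain, call a variable {\it pivotal} at this point if changing that variable alone can change the value. We use the following theorem of Simon \cite{Simon}. If a function $\{0,1\}^n\to\{0,1\}$ has at most $s$ pivotal variables at every point, then it depends on at most $s4^s$ variables.

\begin{lemma}\label{junta}
For every clopen set $V\subset Y$ there is a number $d$ such that, for all $k$ and all $f\in\mathcal E_k$, the function $1_V\circ f$ depends on at most $d$ variables.
\end{lemma}
{\it Proof.} Let $P$ be fine for $V$. By Lemma \ref{maps}(2), we can regard $1_V\circ f$ as a function on $P^k$. Encode the atoms by a surjection $\{0,1\}^r\to P$. This multiplies the number of pivotal variables by at most $r$. By Simon's theorem, it is then enough to bound the number of pivotal variables independently of $k$, $f$ and the point.

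Assume that there is no bound. Then there are atoms $a\ne b$ and, for every $n$, a map $f_n$ and a tuple $\xi^n$ with the following property. There are $n$ coordinates of $\xi^n$ in $a$ such that moving any one of them to $b$ changes $1_V\circ f_n$. Passing to a subsequence and replacing $V$ by its complement if necessary, we may assume that $y_n=f_n(\xi^n)$ lies in $V$ for all $n$.

Choose a point $q_c$ in each atom $c$, and distinct points $p_j\in a\setminus\{q_a\}$ converging to $q_a$. Let $Q$ be the closed set consisting of all these points. Only the atoms of the coordinates matter. So we may assume that the $n$ chosen coordinates of $\xi^n$ are $p_1,\ldots,p_n$, and that all the others are among the points $q_c$. Let $y\in V$ be a limit point of the sequence $y_n$.

We claim that every $p_j$ lies in $\Phi(y)$. Otherwise some clopen set $W$ with $W\cap Q=\{p_j\}$ is inert for $y$. Take a tower $c_1,c_2,c_3,c_4$ with $p_j\in c_1$, with the first three levels in $W$, and with $c_4\subset b\setminus Q$. The cycle $(1\,2\,3)$ fixes $y$, as $W$ is inert. The cycle $(2\,3\,4)$ fixes every $\xi^n$, hence every $y_n$, hence $y$. These two cycles generate a group containing an element $\theta$ with $\theta c_1=c_4$. Thus $\theta y=y\in V$. But for $n\ge j$ the element $\theta$ moves the coordinate $p_j$ of $\xi^n$ to $b$ and fixes the others. So $\theta y_n\notin V$, and therefore $\theta y\notin V$. This contradiction proves the claim, which is impossible because $\Phi(y)$ is finite. \hfill$\square$

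\begin{lemma}\label{regular}
Every point $y\in Y$ is regular.
\end{lemma}
{\it Proof.} Fix a clopen set $V\subset Y$ and a fine partition $P$. By Lemma \ref{ae}, the point $y$ is a limit of regular points $y_n$. By Lemma \ref{maps}, we have $y_n=f_n(x^n)$, where $x^n$ enumerates $\Phi(y_n)$. Apply Lemma \ref{junta} and pass to a subsequence. We obtain a number $e$, a function on $P^e$, and a convergent sequence of tuples $u^n\in X^e$ such that, for all $n$ and all $\lambda\in\Lambda$, the number $1_V(\lambda y_n)$ is the value of this function on the atoms of $\lambda u^n$. In the limit we get a finite set $J\subset X$ and a function $g$ on $P^J$ with
$$1_V(\lambda y)=g\big((\mbox{the atom containing }\lambda u)_{u\in J}\big)\qquad(\lambda\in\Lambda).$$
Take a minimal such set $J$.

Suppose that $u\in J\setminus\Phi(y)$. Choose a clopen set $W$ inert for $y$ with $W\cap J=\{u\}$, and $\delta\in\Lambda_W$ with $\delta u\ne u$. Then $\lambda\delta y=\lambda y$ for all $\lambda$. By a suitable choice of $\lambda$, we can send the distinct points of $J\cup\{\delta u\}$ to any prescribed atoms. It follows that $g$ does not depend on the variable $u$, which contradicts minimality. Hence $J\subset\Phi(y)$.

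Now let $U$ be a clopen set that misses $\Phi(y)$, and let $\lambda\in\Lambda_U$. Then $\lambda$ fixes $J$, so $1_V(\lambda y)=1_V(y)$. This holds for all $V$, so $\lambda y=y$. \hfill$\square$

\medskip
{\it Continuation of the proof.} Let $Y_k$ be the set of points $y$ with $|\Phi(y)|=k$. These sets are invariant and partition $Y$. By Lemmas \ref{maps} and \ref{regular}, the set $Y_0\cup\dots\cup Y_k$ is the image of the compact space $X^k\times\mathcal E_k$ under the continuous map $ev(\xi,f)=f(\xi)$. So it is closed.

Let $Z_k$ be the open subset of $\mathcal E_k$ consisting of the maps that depend on each of their $k$ variables. The group $S_k$ acts on $Z_k$ by permuting the variables. Since $\Lambda$ is normal, $\Gamma$ acts on $Z_k$ by
$$(\beta_k(\gamma)f)(\xi)=\gamma f(\gamma^{-1}\xi).$$
This action is trivial on $\Lambda$ and commutes with $S_k$. Moreover, $ev(\gamma\xi,\beta_k(\gamma)f)=\gamma\, ev(\xi,f)$.

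Let $x\in X^{(k)}$ and $f\in\mathcal E_k$, and let $x'$ be the tuple $x$ with $x_i$ omitted. If $f$ does not depend on the $i$-th variable, then $f(x)\in Y(x')$, so $x_i\notin\Phi(f(x))$. Conversely, if $x_i\notin\Phi(f(x))$, then $f(x)\in Y(x')$ by regularity. Hence $f(x)=f'(x')$ for some $f'\in\mathcal E_{k-1}$. By the injectivity in Lemma \ref{maps}(1), the map $f$ is $f'$ with a dummy variable added. Thus $f(x)\in Y_k$ if and only if $f\in Z_k$, and in this case $x$ enumerates $\Phi(f(x))$. Consequently $ev$ induces a continuous bijection from $(X^{(k)}\times Z_k)/S_k$ onto $Y_k$.

It remains to see that this bijection is open. Let $B=c_1\times\dots\times c_k$, where the sets $c_i$ are clopen and disjoint. The map $ev$ is closed on the compact space $B\times\mathcal E_k$, and the preimage of $Y_k$ in this space is $B\times Z_k$. So $ev$ is a homeomorphism of $B\times Z_k$ onto its image. The image consists of the points $y\in Y_k$ for which $\Phi(y)$ meets every $c_i$. By regularity it equals $Y_k\setminus\bigcup I(c_i)$, which is open in $Y_k$. \hfill$\square$

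\medskip
In particular, the surjectivity in Dye's theorem can be replaced by minimality.

\begin{corollary}\label{minimal}
In Theorem \ref{main}, assume that $Y$ has more than one point and that $\Lambda$ acts minimally on $Y$. Then the action of $\Gamma$ on $Y$ is conjugate to its action on $X$.
\end{corollary}
{\it Proof.} The set $Y_0$ of $\Lambda$-fixed points is empty, so there is $f\in Z_k$ with $k\ge1$. The point $f(p,\ldots,p)$ lies in the closed invariant set $Y_0\cup Y_1$. Hence $Y=Y_1=X\times Z_1$, and $Z_1$ is a point by minimality. \hfill$\square$

\begin{remark}\label{examples}
(1) All the strata can occur at once. Let $T$ be the dyadic odometer on $X$. Partition the complement of a point $p\in X$ into cylinders $V_k$ of measure $2^{-k}$, $k\ge1$. By the classification in \cite{GMPS}, the product of $k$ copies of $T$, viewed as a $\mathbb Z^k$-action, is orbit equivalent to the system induced on $V_k$. The diagonal actions on the sets $V_k\cong X^k$ give an embedding $[T]\to[T]$. For this embedding every $Y_k$ is non-empty, and the germs at $p$ form a faithful copy of $[T]$.

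(2) The invariant measure cannot be dropped. Suppose that $(Y,H)$ has infinitely many disjoint non-empty clopen sets that converge to a point and can be transferred onto one another. This is the case for the action of a free group of rank two on its boundary. Then $[H]$ contains the group of all permutations of $\mathbb N$. So it contains the full group of every minimal Cantor system, acting through the permutations of a single orbit.
\end{remark}

\section{Embeddings of Full Groups}

We now apply Theorem \ref{main} to decide when one full group is isomorphic to a subgroup of another. By a {\it product chart} we mean a homeomorphism $\theta$ from $X\times Z$ onto a clopen subset of $Y$, where $Z$ is a non-empty compact space. The space $Z$ may be finite.

\begin{theorem}\label{embed}
Let $(X,G)$ be a minimal Cantor system, and let $(Y,H)$ be a Cantor system with an invariant probability measure of full support. Then $[G]$ embeds into $[H]$ as an abstract group if and only if there is a product chart $\theta$ such that
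\begin{equation}\label{chart}
x\sim x'\ \mbox{ implies }\ \theta(x,z)\sim\theta(x',z)\ \mbox{ for all }z\in Z.
\end{equation}
\end{theorem}
{\it Proof.} Given such a chart, let $\gamma\in[G]$ act as $\theta(\gamma\times id)\theta^{-1}$ on the image of $\theta$ and trivially elsewhere. This is an embedding.

Conversely, apply Theorem \ref{main} to an embedding. The group $\Lambda$ acts non-trivially, so the open set $Y\setminus Y_0$ is non-empty. The sets $Y_k$ are locally closed. By the Baire theorem, $Y_k$ has non-empty interior for some $k\ge1$. Hence there are disjoint non-empty clopen sets $c_1,\ldots,c_k\subset X$ and a non-empty compact open set $Z'\subset Z_k$ such that $(x,z)\mapsto[x,z]$ maps $c_1\times\dots\times c_k\times Z'$ homeomorphically onto a clopen subset of $Y$. If $x_i\sim x_i'$ for all $i$, then $[x,z]$ and $[x',z]$ lie in one $\Lambda$-orbit, hence in one $H$-orbit.

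If $k=1$, then $X\times Z'$ is compact and is a union of $\Lambda$-translates of $c_1\times Z'$. So it is the required chart.

Let $k\ge2$. By minimality, there are a clopen partition $b_1,\ldots,b_m$ of $X$ and transfers $\varphi_j$ from $b_j$ into $c_1$. Take a tower of height $m$ in $c_2$, with first level $c$ and transfers $\psi_1,\ldots,\psi_m$. Put $Z=c\times c_3\times\dots\times c_k\times Z'$ and
$$\theta(x,(w,x_3,\ldots,x_k,z))=[\varphi_jx,\psi_jw,x_3,\ldots,x_k,z]\qquad(x\in b_j).$$
This map is continuous and open. It is injective, since the second coordinate determines $j$. It also satisfies (\ref{chart}). \hfill$\square$

\begin{corollary}
Let $(X,G)$ and $(Y,H)$ be minimal Cantor systems, where $H$ is amenable and $G$ acts freely. If $[G]$ embeds into $[H]$, then $G$ is amenable.
\end{corollary}
{\it Proof.} An $H$-invariant measure gives, through a chart satisfying (\ref{chart}), a finite non-zero measure on $X\times Z$ that is preserved by the free action of $G$ on the first coordinate. The orbit relation of this action is a subrelation of an amenable relation. So it is amenable, and therefore $G$ is amenable; see \cite{CFW}. \hfill$\square$

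\medskip
An equivalence relation on a Cantor set is {\it AF} if it is an increasing union of relations $Q_n$, each given by a clopen partition into finitely many towers. The classes of $Q_n$ are the sets $\{\varphi_1x,\varphi_2x,\ldots\}$, where $\varphi_i$ are the homeomorphisms between the levels of a tower. The orbit relation of a minimal $\mathbb Z^d$-action is AF in this sense \cite{GPS95,GMPS}. For such sources, condition (\ref{chart}) reduces to a condition on measures. We need the following lemma, which is due to Glasner and Weiss \cite{GW} for $H=\mathbb Z$.

\begin{lemma}\label{gw}
Let $(Y,H)$ be a minimal Cantor system with $H$ amenable. If non-empty clopen sets $A$ and $B$ have the same measure for every invariant probability measure, then there is a transfer from $A$ onto $B$.
\end{lemma}
{\it Proof.} Glasner and Liu \cite{GL} proved that if $\nu(C)<\nu(C')$ for every invariant probability measure $\nu$, then the clopen set $C$ can be transferred into the clopen set $C'$. We repeat the argument of \cite{GW}. Fix equivalent points $y\in A_0=A$ and $y'\in B_0=B$. Suppose that $A_n\ni y$ and $B_n\ni y'$ have equal measures, and let $A_{n+1}\subset A_n$ be a small clopen neighborhood of $y$. By minimality, $y'$ has a clopen neighborhood $B'\subset B_n$ with $\nu(B')<\nu(A_{n+1})$ for all $\nu$. Transfer $A_n\setminus A_{n+1}$ into $B_n\setminus B'$, and let $B_{n+1}$ be the rest of $B_n$. Alternating the roles of the two sides, we make $A_n$ and $B_n$ shrink to $y$ and $y'$. The partial transfers, together with $y\mapsto y'$, form the required map. \hfill$\square$

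\begin{theorem}\label{measures}
Let $(X,G)$ and $(Y,H)$ be minimal Cantor systems. Assume that the orbit relation of $G$ is AF, for example $G=\mathbb Z^d$, and that $H$ is amenable. Then $[G]$ embeds into $[H]$ if and only if there is a product chart $\theta$ such that the maps $\theta(g\times id)\theta^{-1}$, $g\in G$, preserve the restriction of every $H$-invariant probability measure to the image of $\theta$.
\end{theorem}
{\it Proof.} Necessity follows from Theorem \ref{embed}, since transfers preserve invariant measures.

For the converse, let $V$ be the image of $\theta$. The orbit relation of $G\times id$ on $V$ is an AF relation $\bigcup Q_n$, where $Q_0$ is equality. Its tower maps preserve all $H$-invariant measures. We construct homeomorphisms $g_n$ of $V$ that preserve these measures and send $Q_n$-classes into $H$-orbits. Put $g_0=id$.

Given $g_n$, choose towers for $Q_{n+1}$ whose levels refine those chosen earlier. We take the levels so small that they and their images under $g_n$ have diameter less than $2^{-n}$. Each of these towers is a union of $Q_n$-towers. Pick one level $b_i$ in each of the latter, and let $q_i:b_1\to b_i$ be the tower maps of $Q_{n+1}$. By Lemma \ref{gw}, there are transfers $\psi_i:g_nb_1\to g_nb_i$, with $\psi_1=id$. On the level $qb_i$, where $q$ is a tower map of $Q_n$, put
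$$g_{n+1}=(g_nqg_n^{-1})\,\psi_i\,g_n\,q_i^{-1}q^{-1}.$$
The map $g_nqg_n^{-1}$ is a transfer by induction. So $g_{n+1}$ preserves the measures and sends $Q_{n+1}$-classes into $H$-orbits. It has the same image as $g_n$ on every level, and $g_{n+1}qg_{n+1}^{-1}=g_nqg_n^{-1}$ for every tower map $q$ of $Q_n$.

It follows that $g_n$ and $g_n^{-1}$ converge uniformly to a homeomorphism $g$ and its inverse. For the tower maps $q$ of $Q_n$ we have $gqg^{-1}=g_nqg_n^{-1}$. Hence the chart $g\theta$ satisfies (\ref{chart}). \hfill$\square$

\medskip
For subgroups $E,N\subset\mathbb R$, let $E\cdot N$ be the group generated by the products of their elements. We use the classification of \cite{GPS95}. Two uniquely ergodic minimal systems, each of them a homeomorphism or an AF relation, are orbit equivalent if and only if the measures of their clopen sets generate the same group $E$. The measures of the clopen sets are then exactly the numbers in $E\cap[0,1]$. Every countable dense subgroup of $\mathbb R$ containing $1$ occurs as such a group \cite{HPS}.

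\begin{corollary}\label{unique}
Let $(X,T)$ and $(Y,S)$ be uniquely ergodic minimal homeomorphisms of Cantor sets. Then $[T]$ embeds into $[S]$ if and only if $E(S)=E(T)\cdot N$ for some subgroup $N\subset\mathbb R$ that meets $(0,1]$.
\end{corollary}
{\it Proof.} Let $\mu$ and $\nu$ be the invariant measures, and let $\theta$ be a chart satisfying (\ref{chart}). For a clopen set $B\subset Z$, the measure $A\mapsto\nu(\theta(A\times B))$ is $T$-invariant. So it equals $\zeta(B)\mu$ for some number $\zeta(B)$. Let $N$ be the group generated by these numbers. It contains $\zeta(Z)\in(0,1]$. Every clopen subset of $Y$ is a finite disjoint union of sets that can be transferred into the image of $\theta$. Hence $E(S)=E(T)\cdot N$.

Conversely, choose $t\in N\cap(0,1]$, taking a generator if $N$ is cyclic. Since $N\subset E(S)$, there is a clopen set $V\subset Y$ with $\nu(V)=t$. If $N$ is cyclic, let $Z$ be a point. Otherwise let $Z$ carry a uniquely ergodic minimal AF relation with group $t^{-1}N$. The product of the orbit relation of $T$ with the relation on $Z$ is a uniquely ergodic minimal AF relation with group $t^{-1}E(S)$. The homeomorphism induced by $S$ on $V$ has the same group. An orbit equivalence $X\times Z\to V$ is a chart satisfying (\ref{chart}). \hfill$\square$

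\begin{remark}\label{arith}
(1) The full group of the dyadic odometer $T$ embeds into the full group of a uniquely ergodic minimal homeomorphism $S$ if and only if $E(S)$ is $2$-divisible. Take $S$ whose ordered $K^0$-group is $\mathbb Z[1/2]+\mathbb Z\alpha$ with order unit $1$, where $\alpha$ is irrational. The unit is divisible by all powers of two, so $S$ factors onto $T$. The topological full group of $T$ therefore embeds into that of $S$. Nevertheless $[T]$ does not embed into $[S]$.

(2) Let $T_\alpha$ and $T_\beta$ be Sturmian systems, so that $E(T_\alpha)=\mathbb Z+\mathbb Z\alpha$. Assume that $\alpha$ is not quadratic. Then the group $N$ in Corollary \ref{unique} must be cyclic, for otherwise multiplication by $\alpha$ would preserve the plane $\mathbb Q+\mathbb Q\beta$. So $[T_\alpha]$ embeds into $[T_\beta]$ if and only if $\mathbb Z+\mathbb Z\beta=t(\mathbb Z+\mathbb Z\alpha)$ for some $t\in(0,1]$.

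(3) Mutual embeddability does not imply isomorphism. The odometers with groups $\mathbb Z[1/2]$ and $\frac13\mathbb Z[1/2]$ are not orbit equivalent, so their full groups are not isomorphic. Each of these full groups embeds into the other, as one sees by taking $N=\frac13\mathbb Z[1/2]$ and $N=3\mathbb Z[1/2]$.
\end{remark}

\end{document}
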